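# A short proof that large positive operators are finite sums of projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halpern, Kaftal, Ng and Zhang proved that a positive element of a von Neumann algebra is a finite sum of projections if its range projection is properly infinite and its central essential norm is uniformly greater than 1. We give a one-page proof using one algebraic identity, the contraction principle and roots of unity. The construction also works in C\*-algebras. It shows that every positive element of norm greater than 1 in a purely infinite simple C\*-algebra is a finite sum of projections, which removes a torsion hypothesis on $K_0$. We also give a short proof of the same authors' theorem for II$_1$ factors.

## 1. Introduction

We write $\chi_a$ for the spectral measure of a positive operator $a$, $R_a$ for its range projection, and $c(p)$ for the central support of a projection $p$. The symbols $\sim$ and $\precsim$ denote Murray–von Neumann equivalence and subequivalence. Scalars stand for multiples of the unit.

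Let $M$ be a von Neumann algebra, and let $a\in M$ be positive with $r=R_a$ properly infinite. We recall the central essential norm from [H1] and [HKNZ, §3]. Let $\mathcal J$ be the norm-closed two-sided ideal whose projections are those $q\le c(r)$ such that
$$
rg\precsim qg\ \Longrightarrow\ rg=0\qquad\text{for every central projection } g. \tag{1}
$$
For a maximal ideal $\zeta$ of the centre, let $\pi_\zeta$ be the quotient map of $M$ by the closed ideal generated by $\mathcal J$ and $\zeta$. The *central essential norm* $C_u(a)$ is the central element with Gelfand transform $\zeta\mapsto\|\pi_\zeta(a)\|$.

The main theorem of [HKNZ] is the following.

**Theorem A** ([HKNZ, Theorem 4.3]). *Let $M$ be a von Neumann algebra and let $a\in M$ be positive, with $R_a$ properly infinite. If $C_u(a)\ge\nu\,c(R_a)$ for some $\nu>1$, then $a$ is a finite sum of projections in $M$.*

In an infinite $\sigma$-finite factor, the hypothesis says that $a$ has norm greater than 1 modulo the closed ideal generated by the finite projections.

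### Previous work

Fillmore [F] characterized the matrices that are sums of projections. Kruglyak, Rabanovich and Samoĭlenko [KRS] treated scalar operators. Theorem A for $B(H)$ is due to Choi and Wu [CW].

The only proof of the general case that I know is the original one. It has four stages.

1. It writes suitable operators as positive linear combinations of projections. This uses the Goldstein–Paszkiewicz theorem [GP], with bounds on the coefficients, and an argument of Fong and Murphy [FM].
2. It uses Halpern's lemma [H2, Lemma 3.2], which halves a properly infinite projection by projections commuting with a given self-adjoint operator.
3. It applies Fillmore's theorem to a recursively chosen infinite sequence of matrix blocks, and regroups the resulting projections.
4. It uses the theory of central essential spectra [H1] to connect these steps to the hypothesis.

Kaftal, Ng and Zhang proved analogues for multiplier algebras of $\sigma$-unital purely infinite simple C\*-algebras (see [KNZ1]), and for purely infinite simple C\*-algebras with torsion $K_0$ [KNZ2]. They left the non-torsion case open, even for $\mathcal O_\infty$ [KNZ2, Remark 2.8(iv)].

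### What is new

We prove Theorem A without any of the results just listed. It follows from a more general statement, whose proof uses no spectral projections, strong limits or type decomposition.

**Theorem B.** *Let $A\neq0$ be a unital C\*-algebra. Let $f\in A$ be a projection that dominates infinitely many mutually orthogonal projections equivalent to $1$. If $a\in A$ and $a\ge\beta f$ for some $\beta>1$, then $a$ is a finite sum of projections, each equivalent to $1$.*

*More precisely, $a$ is a sum of $N(m+1)$ such projections whenever the integers $m\ge2$ and $N$ satisfy $1+2/m\le\beta$ and $N\ge 2m\|a\|$.*

Section 2 contains the complete proofs of Theorems A and B. The remaining sections are supplements.

Section 3 recovers the characterization of positive combinations of projections in [HKNZ], which is now a consequence rather than an ingredient. It also settles the case left open in [KNZ2]. To my knowledge, that result and Theorem B are new.

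Section 4 gives a short proof of the II$_1$ theorem of [HKNZ, §6]. We do not discuss the necessary conditions of [HKNZ, §5].

## 2. Proof of the main theorem

We start with the classical device of averaging over roots of unity. For its use in this subject see [CW] and [CFY, Lemma 3.1].

**Lemma 1.** *Let $x_1,\dots,x_n$ be elements of a C\*-algebra with $x_j^*x_l=0$ for $j\ne l$. Then there are elements $v_1,\dots,v_n$ with*
$$
\sum_k v_kv_k^*=\sum_j x_jx_j^*,\qquad v_k^*v_k=\frac1n\sum_j x_j^*x_j\quad\text{for all }k.
$$
*In particular, if $\sum_j x_j^*x_j=np$ for a projection $p$, then $\sum_j x_jx_j^*$ is a sum of $n$ projections equivalent to $p$.*

*Proof.* Let $\omega$ be a primitive $n$-th root of unity and put $v_k=n^{-1/2}\sum_j\omega^{jk}x_j$. The first identity holds because $\sum_k\omega^{(j-l)k}=0$ for $j\ne l$. The second holds because $x_j^*x_l=0$ for $j\ne l$. ∎

Here is the idea. For an operator $y$ with $0\le y\le m+1$, consider the diagonal matrix with one entry $y$ and $m$ entries $1+\frac1m-\frac ym$. Its entries add up to $m+1$, so it is a sum of $m+1$ projections by Lemma 1. Thus a large projection with coefficient $1+\frac1m$ can absorb an operator $y$ orthogonal to it, leaving an error $m$ times smaller than $y$. We arrange $N$ large projections in a cycle and let each absorb its neighbour's error. A similar use of geometric series appears in work on sums of commutators, for example [P].

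### Proof of Theorem B

Fix $m$ and $N$ as in the statement, and put $\alpha=1+1/m$. Note that $N\ge3$. Choose isometries $s_{ij}$, for $i\in\mathbb Z/N$ and $1\le j\le m$, with mutually orthogonal range projections below $f$. Put
$$
\rho_i(x)=\sum_{j=1}^m s_{ij}\,x\,s_{ij}^*,\qquad f_i=\sum_{j=1}^m s_{ij}s_{ij}^* .
$$
The $f_i$ are mutually orthogonal projections, and each $\rho_i\colon A\to f_iAf_i$ is a $*$-homomorphism. Shrinking $f$, we may assume that $f=\sum_i f_i$.

**Step 1: split.** We find $b_i\in A$ with
$$
a=\sum_i\,(b_i+\alpha f_i),\qquad b_if_i=0,\qquad 0\le b_i\le m-\tfrac1m. \tag{2}
$$
Put $b=a-(1+\frac2m)f$ and $L=\frac N{2m}$, so that $0\le b\le L$. Put $d_i=f_i-f_{i+1}$ and
$$
b_i=\frac1N\Big[(1-d_i)\,b\,(1-d_i)+d_{i+1}(L-b)\,d_{i+1}\Big].
$$
Then $b_i\ge0$ and $\|b_i\|\le \frac{5L}N=\frac5{2m}\le m-\frac1m$. Also $b_if_i=0$, because $(1-d_i)f_i=0=d_{i+1}f_i$.

When we sum over $i$, the terms $d_ibd_i$ cancel. Since $\sum_i d_i=0$ and $\sum_i d_i^2=2f$, what remains is
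$$
\sum_i b_i=b+\frac{2L}{N}f=b+\frac1m f=a-\alpha f .
$$
This proves (2).

**Step 2: absorb the errors.** Let $K$ be the set of tuples $(y_i)\in A^N$ with $0\le y_i\le m+1$ and $y_if_i=0$ for all $i$. It is nonempty and closed in the maximum norm. By (2), the map
$$
(y_i)_i\longmapsto\Big(b_i+\tfrac1m\,\rho_{i+1}(y_{i+1})\Big)_i
$$
sends $K$ into $K$. It is a contraction with constant $1/m$, so it has a fixed point $(y_i)\in K$. Substituting $b_i=y_i-\frac1m\rho_{i+1}(y_{i+1})$ in (2) gives
$$
a=\sum_i\Big(y_i+\alpha f_i-\tfrac1m\,\rho_i(y_i)\Big). \tag{3}
$$

**Step 3: apply Lemma 1.** Fix $i$. Since $y_i\le m+1=m\alpha$, we may put
$$
x_0=y_i^{1/2},\qquad x_j=s_{ij}\big(\alpha-\tfrac1m y_i\big)^{1/2}\quad(1\le j\le m).
$$
The $s_{ij}$ have orthogonal ranges and $y_if_i=0$, so $x_j^*x_l=0$ for $j\ne l$. Moreover,
$$
\sum_{j=0}^m x_j^*x_j=m+1,\qquad \sum_{j=0}^m x_jx_j^*=y_i+\alpha f_i-\tfrac1m\,\rho_i(y_i).
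$$
By Lemma 1, each of the $N$ terms in (3) is a sum of $m+1$ projections equivalent to $1$. ∎

### Proof of Theorem A

It remains only to unwind the definition of $C_u(a)$. Fix $1<\beta<\nu$, and put $r=R_a$ and $f=\chi_a[\beta,\infty)\le r$. We claim that $r\precsim f$.

Let $z$ be the largest central projection with $rz\precsim fz$. It exists by additivity of equivalence, and $z\ge1-c(r)$. The projection $q=f(1-z)$ satisfies (1). Indeed, if $rg\precsim qg$, then $g\le z$ by maximality, so $qg=0$ and hence $rg=0$. Thus $f(1-z)\in\mathcal J$.

Suppose $z\neq1$, and choose a maximal ideal $\zeta$ of the centre containing $z$. Then $\pi_\zeta(f)=0$, and $c(r)$ takes the value $1$ at $\zeta$. Hence
$$
\nu\le\|\pi_\zeta(a)\|=\|\pi_\zeta(a(1-f))\|\le\beta,
$$
a contradiction. This proves the claim.

Therefore $rMr$ contains an isometry $w$ with $ww^*\le f$. As $r$ is properly infinite, $rMr$ also contains isometries $t_1,t_2$ with orthogonal ranges. The isometries $wt_2^kt_1$, $k\ge0$, have mutually orthogonal range projections below $f$. Since $a\ge\beta f$, Theorem B applies in $rMr$. ∎

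## 3. Consequences

### Positive combinations of projections

The equivalence of (i)–(iii) below is the spectral characterization in [HKNZ, §2 and Theorem 3.4].

**Corollary 2.** *Let $a$ be a positive element of a von Neumann algebra, with $r=R_a$ properly infinite. The following are equivalent.*

- (i) *$a$ is a finite linear combination of projections with positive coefficients.*
- (ii) *$\chi_a(0,\delta)\precsim\chi_a[\delta,\infty)$ for some $\delta>0$.*
- (iii) *$\chi_a[\delta,\infty)\sim r$ for some $\delta>0$.*
- (iv) *$a$ is a positive multiple of a finite sum of projections.*

*Proof.* For (iii)⇒(iv), apply Theorem B to $2a/\delta$ in $rMr$, as above. The implications (iv)⇒(i) and (iii)⇒(ii) are trivial. It remains to derive (iii) from each of (i) and (ii).

Write $f=\chi_a[\delta,\infty)$. Under (ii), $r$ is the join of finitely many projections $p_1,\dots,p_n\precsim f$. The same holds under (i). Indeed, let $a=\sum_j\lambda_jp_j$ and $\delta=\min_j\lambda_j>0$. A unit vector $\xi$ in the range of $p_j\wedge(1-f)$ would satisfy $\delta\le\langle a\xi,\xi\rangle<\delta$. So $p_j\wedge(1-f)=0$, and $p_j\precsim f$ by Kaplansky's formula.

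In either case, if $g$ is a central projection and $fg$ is finite, then $rg$ is finite and hence zero. So $f$ is properly infinite, and it dominates $n$ orthogonal copies of itself. But $r$ is the orthogonal sum of the projections
$$
(p_1\vee\dots\vee p_j)-(p_1\vee\dots\vee p_{j-1})\precsim p_j\precsim f\qquad(1\le j\le n).
$$
Hence $r\precsim f\le r$, which gives (iii). ∎

### Purely infinite simple C\*-algebras

We use two standard facts.

- In a purely infinite simple C\*-algebra, every nonzero hereditary subalgebra contains a nonzero projection. Every nonzero projection $p$ is properly infinite, and $q\precsim p$ for every projection $q$ [C].
- If $p$ is a full projection in a $\sigma$-unital C\*-algebra $A$, then there are $c_k\in A$ with $\sum_kc_k^*pc_k=1$ in the strict topology [B, Lemma 2.3].

**Corollary 3.** *A positive element $a$ of a purely infinite simple C\*-algebra $A$ is a finite sum of projections in $A$ if and only if $\|a\|>1$ or $a$ is a projection.*

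*Proof.* If a sum of projections has norm at most $1$, then the summands are mutually orthogonal, so the sum is a projection.

Conversely, let $1<\beta<\|a\|$. Choose a projection $p\ne0$ in the hereditary subalgebra generated by the positive part of $a-\beta$. In $A^{**}$ we have $p\le\chi_a(\beta,\infty)$, so $a\ge\beta p$. If $A$ is unital, Theorem B applies.

In general, replace $A$ by $\overline{aAa}$, which is simple and $\sigma$-unital and contains $p$. Take $c_k$ as above, and take $u_k\in pAp$ with $u_k^*u_l=\delta_{kl}\,p$. For $x\in A$ and a finite set $F$ of indices,
$$
\Big\|\sum_{k\in F}u_kc_kx\Big\|^2=\Big\|\sum_{k\in F}x^*c_k^*pc_kx\Big\| .
$$
Hence $s=\sum_ku_kc_k$ converges strongly to an isometry in $A^{**}$ with $sA\subseteq pA$. In particular, $y\mapsto sys^*$ is a $*$-homomorphism $A\to pAp$.

Now repeat the proof of Theorem B, taking the $s_{ij}$ to be isometries of $pAp$ with orthogonal ranges, and setting
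$$
f_i=\sum_js_{ij}s_{ij}^*,\qquad f=\sum_if_i\le p,\qquad \rho_i(y)=\sum_js_{ij}\,sys^*\,s_{ij}^* .
$$
Steps 1 and 2 are unchanged and give (3) with $y_i\in A$. In Step 3 take
$$
x_0=y_i^{1/2}s^*,\qquad x_j=s_{ij}\big(\alpha p-\tfrac1m sy_is^*\big)^{1/2}\quad(1\le j\le m).
$$
These elements lie in $A$, have orthogonal ranges, and satisfy $\sum_jx_j^*x_j=(m+1)p$. The sum $\sum_jx_jx_j^*$ is again the $i$-th term of (3), so Lemma 1 finishes the proof. ∎

## 4. Factors of type II₁

**Theorem C.** *Let $M$ be a II$_1$ factor with tracial state $\tau$. If $a\in M$ is positive and $\tau(a)>\tau(R_a)$, then $a$ is a finite sum of projections in $M$.*

For diagonalizable $a$ this is the theorem of [HKNZ, §6]. There the hypothesis is written $\tau(a_+)>\tau(a_-)$, where $a_\pm$ are the positive and negative parts of $a-R_a$. Cao, Fang and Yao [CFY] removed diagonalizability, building on the lemmas of [HKNZ]. They also covered the case $\tau(a)=\tau(R_a)$, which we do not treat. So only the proof is new here.

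From [HKNZ] we borrow the ideas of carrying a fractional part from one block to the next, and of regrouping even and odd blocks. In our proof the fractional part is an operator, and the blocks have a fixed size.

We use the following standard observation. If $h\in qMq$ is self-adjoint, then $q$ can be cut into projections that commute with $h$ and have any prescribed sequence of traces summing to $\tau(q)$. To do this, cut the spectral resolution of $h$ at the corresponding quantiles, subdividing eigenprojections where necessary. The pieces then come in spectral order.

*Proof of Theorem C.* Passing to a corner, assume $R_a=1$.

**Step 1: reduction to $a\ge1+1/m$.** Choose $n$ with $\beta:=\tau(a)-\|a\|/n>1$. Cut $1$ into projections $q_1,\dots,q_n$ of equal trace, commuting with $a$, such that
$$
t_{j-1}q_j\le aq_j\le t_jq_j,\qquad 0=t_0\le t_1\le\dots\le t_n=\|a\|.
$$
Choose $u_j$ with $u_j^*u_j=q_1$ and $u_ju_j^*=q_j$. Since $\tau(a)\le\frac1n\sum_{j=1}^n t_j$,
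$$
a':=\frac1n\sum_{j=1}^n u_j^*au_j\ \ge\ \frac1n\sum_{j=1}^n t_{j-1}\,q_1\ \ge\ \beta q_1 .
$$
Lemma 1, applied to $x_j=a^{1/2}u_j$, gives $a=\sum_kv_kv_k^*$ with $v_k^*v_k=a'$. By polar decomposition, $a=\sum_kw_ka'w_k^*$ with $w_k^*w_k=q_1$. So it suffices to treat $a'$ in the II$_1$ factor $q_1Mq_1$. We may therefore assume that $a\ge1+1/m$ for some integer $m\geq 1$.

**Step 2: carrying fractional parts.** Fix an integer $L\ge2m\|a\|+2$. Write $1=\sum_{k\ge1}e_k$, with projections $e_k$ that commute with $a$ and satisfy $\tau(e_k)=2^{-k}$. Put $e_0=g_0=y_0=0$.

We construct inductively projections $g_k\le e_k$ of trace $2^{-k}/(2m)$, and elements $0\le y_k\le g_k$, such that
$$
B_k:=y_{k-1}+ae_k-y_k
$$
is a sum of $L^2$ projections, some of which may be zero.

Given $g_{k-1}$ and $y_{k-1}$, put $h=y_{k-1}+ae_k$. Cut $e_k$ into $2m$ projections of equal trace commuting with $h$. If $k>1$, also cut $g_{k-1}$ into two projections of equal trace commuting with $h$. This gives $n\le2m+2$ orthogonal projections $q_1,\dots,q_n$, all of trace $2^{-k}/(2m)$. Number them so that $q_1\le e_k$, and set $g_k=q_1$.

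Choose $u_j$ with $u_j^*u_j=g_k$ and $u_ju_j^*=q_j$, taking $u_1=g_k$. Since $a\ge 1+1/m$, the element $c=\sum_ju_j^*hu_j$ satisfies
$$
(2m+2)\,g_k\le c\le L\,g_k .
$$
Let $y_k$ be the fractional part of $c$:
$$
y_k=c-\sum_{l=2m+2}^{L}l\,p_l,\qquad p_l=\chi_c[l,l+1),\qquad\sum_lp_l=g_k .
$$
Then $0\le y_k\le g_k\le h$. So $B_k=h-y_k$ is positive, commutes with every $q_j$, and satisfies $\sum_ju_j^*B_ku_j=\sum_l l\,p_l$.

For each $l$ we have $l\ge n$. Apply Lemma 1 to the $n$ elements $x_j=B_k^{1/2}u_jp_l$ together with $l-n$ zeros. These have orthogonal ranges and $\sum_jx_j^*x_j=l\,p_l$. Hence
$$
\sum_jB_k^{1/2}u_jp_lu_j^*B_k^{1/2}
$$
is a sum of $l$ projections. Adding over $l$ writes $B_k$ as a sum of at most $L^2$ projections, which completes the induction.

**Step 3: regrouping.** Write $B_k=\sum_{t=1}^{L^2}P_{k,t}$ with projections $P_{k,t}$. Since $P_{k,t}\le B_k$, we have $P_{k,t}\le e_{k-1}+e_k$. Hence, for each $t$, both $\sum_{k\text{ odd}}P_{k,t}$ and $\sum_{k\text{ even}}P_{k,t}$ are orthogonal sums, and so are projections. Finally,
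$$
\sum_{k=1}^KB_k=a\sum_{k=1}^Ke_k-y_K\longrightarrow a
$$
strongly, because $0\le y_K\le e_K$. Thus $a$ is the sum of these $2L^2$ projections. ∎

## References

[B] L. G. Brown, *Stable isomorphism of hereditary subalgebras of C\*-algebras*, Pacific J. Math. 71 (1977), 335–348.

[C] J. Cuntz, *K-theory for certain C\*-algebras*, Ann. of Math. 113 (1981), 181–197.

[CFY] X. Cao, J. Fang and Z. Yao, *On finite sums of projections and Dixmier's averaging theorem for type II₁ factors*, arXiv:2012.00440.

[CW] M.-D. Choi and P. Y. Wu, *Sums of orthogonal projections*, J. Funct. Anal. 267 (2014), 384–404.

[F] P. A. Fillmore, *On sums of projections*, J. Funct. Anal. 4 (1969), 146–152.

[FM] C. K. Fong and G. J. Murphy, *Averages of projections*, J. Operator Theory 13 (1985), 219–225.

[GP] S. Goldstein and A. Paszkiewicz, *Linear combinations of projections in von Neumann algebras*, Proc. Amer. Math. Soc. 116 (1992), 175–183.

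[H1] H. Halpern, *Essential central spectrum and range for elements of a von Neumann algebra*, Pacific J. Math. 43 (1972), 349–380.

[H2] H. Halpern, *Essential central range and selfadjoint commutators in properly infinite von Neumann algebras*, Trans. Amer. Math. Soc. 228 (1977), 117–146.

[HKNZ] H. Halpern, V. Kaftal, P. W. Ng and S. Zhang, *Finite sums of projections in von Neumann algebras*, Trans. Amer. Math. Soc. 365 (2013), 2409–2445; arXiv:1007.4679.

[KNZ1] V. Kaftal, P. W. Ng and S. Zhang, *Positive combinations of projections in von Neumann algebras and purely infinite simple C\*-algebras*, arXiv:1201.4844.

[KNZ2] V. Kaftal, P. W. Ng and S. Zhang, *Finite sums of projections in purely infinite simple C\*-algebras with torsion K₀*, arXiv:1201.4837.

[KRS] S. A. Kruglyak, V. I. Rabanovich and Yu. S. Samoĭlenko, *On sums of projections*, Funct. Anal. Appl. 36 (2002), 182–195.

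[P] C. Pop, *Finite sums of commutators*, Proc. Amer. Math. Soc. 130 (2002), 3039–3041.
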